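# Stability of charged stripes in a hard-core model of spinless fermions or bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holes doped into the checkerboard state of lattice particles with nearest-neighbor exclusion may form fluctuating antiphase walls (stripes), or may separate into a liquid. The outcome has so far been judged numerically. We prove, for both statistics and in the thermodynamic limit, that stripes win once a single four-fermi term of explicit strength is added. This term can be the correlated hopping of Henley and Zhang or a second-neighbor repulsion. The proof gives the exact chemical potential at which holes enter, and excludes coexistence of the checkerboard with any doped phase. The fermion model with no added term remains open.

---

Whether kinetic energy can organize doped holes into stripes, without help from long-range forces, is an old question about correlated lattice particles. It is hard to settle numerically, because stripes and phase separation are close in energy and both need large systems. Striped ground states have been established for classical variables, in extended Falicov–Kimball models [1] and Ising models with long-range repulsion [2]. We know of no such theorem for walls that are stabilized by their own quantum fluctuations.

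The simplest setting is the square lattice with infinite nearest-neighbor repulsion. Mila [3] showed that one stripe in this model is an XX chain, with energy $-4t/\pi$ per hole. Henley and Zhang [4,5] compared stripes with a liquid by exact diagonalization. They found the stripe array unstable for bosons and possibly stable for fermions, and argued that a correlated hopping $\tilde t_c$ stabilizes it. Our aim is to prove stability against all competing states, in explicit ranges of the couplings.

For the bond from $i=(0,0)$ to $j=(1,0)$, call $(-1,\pm1)$ and $(2,\pm1)$ the *flank sites*, and likewise for other bonds. Let $m_{ij}$ count the empty flank sites. We take

$$
\mathcal H=-\sum_{\langle ij\rangle}t_{m_{ij}}\,(c_i^\dagger c_j+c_j^\dagger c_i)+V'\sum_{\langle\langle ij\rangle\rangle}\hat n_i\hat n_j , \tag{1}
$$

restricted to configurations with no two particles adjacent. The second sum runs over diagonal neighbors. The particles are spinless fermions or hard-core bosons. The model of Ref. [4] has $t_m=t+(4-m)\tilde t_c$ and $V'=0$. A sublattice sign change lets us take $t_0>0$, and we write $a_m=|t_m|/t_0$.

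We use an $L\times L$ box with a frozen checkerboard outside. Energies and the hole number $N_h$ are measured from the checkerboard. The ground-state energy per site at doping $\delta=1/2-n$ has a limit $E(\delta)$, which is convex, by the usual joining of boxes.

***Phase diagram near half filling –*** Put

$$
\mu^*=4t_0/\pi+4V',\qquad f(\delta)=[E(\delta)+\mu^*\delta]/t_0 .
$$

Thus $f$ is the energy in excess of that of free stripes. Let $D$ count the defects, namely the places where walls touch or change between horizontal and vertical; a precise definition follows below. Throughout, $c$ and $C$ denote positive constants independent of $L$ and $\delta$.

**Theorem.** *Let $V'\ge0$, and assume one of the following:*

- *(A) $a_m\le 2^{-m/2}$ for all $m$;*
- *(B) $a_1\le 37/49$, $a_2\le 25/49$, $a_3\le0.28$, $a_4\le0.18$;*
- *(C) $a_m\le1$ for all $m$, and $V'\ge203\,t_0$.*

*Then, for either statistics and every $L$,*

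$$
\mathcal H+\mu^*N_h\ \ge\ 10^{-4}\,t_0\,D . \tag{2}
$$

*Moreover, for $0<\delta\le 1/2$,*

$$
e^{-C/\delta}\ \le\ f(\delta)\ \le\ Ce^{-1/(24\delta)} . \tag{3}
$$

In the model of Ref. [4], $a_m=|1-m/(4+t/\tilde t_c)|$. Case (A) covers $-0.8\le t/\tilde t_c\le-0.6$, and case (B) covers $-0.6\le t/\tilde t_c\le1/12$. In particular, **the theorem holds for all $\tilde t_c\ge12t>0$, with $V'=0$**. Case (C) includes ordinary hopping, $\tilde t_c=0$. Case (A) also includes a hopping $t\prod_k(1+\gamma\hat n_k)$, with the product over flank sites, for $\gamma\ge\sqrt2-1$.

By (3), the slope of $E$ at $\delta=0$ is exactly $-\mu^*$, and $E$ lies strictly above this tangent. So no tie-line ends on the checkerboard, which is the decisive stability condition of Ref. [4]. At chemical potential $\mu$, the doping minimizes $t_0f(\delta)-(\mu^*-\mu)\delta$. It therefore vanishes continuously as $\mu\uparrow\mu^*$, staying between two constant multiples of $1/\ln[t_0/(\mu^*-\mu)]$. By (2) and (3), defects are exponentially rare at small doping. We shall also see that almost all holes lie on exponentially long stripes.

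Earlier work on bosons suggests that some hypothesis is needed. With nearest-neighbor terms only, they phase-separate [6], whereas simulations with a second-neighbor repulsion find domain-wall solids [7].

***Stripes as loops –*** Call a bond with both sites empty a *link*. Each particle covers four bonds and no bond is covered twice, so there are $4N_h$ links. A plaquette with two particles has no links. A plaquette with one particle has two, which we join at the site opposite the particle. An empty plaquette has four, and we call it a *junction*.

Let $J$ be the number of junctions. Each link lies in two plaquettes, so $4N_h-2J$ plaquettes hold one particle. Hence the interaction in (1) equals $V'(J-4N_h)$.

We *resolve* a junction by choosing two opposite corners and joining the pair of links that meets at each. There are two choices. Once all junctions are resolved, the links form loops. On the dual lattice these are closed paths that turn at every step and never cross.

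Each link is thus joined to two others, each time at one of its own sites, called the *pivot*. The link is a *fold* if its two pivots coincide, so that the loop turns twice in the same sense. Between folds, the loop is a monotone staircase.

A *kink* is a pair of consecutive folds that are perpendicular, or equivalently an odd distance apart. Let $k$ be the number of kinks. A horizontal or vertical stripe has none. A kink is *bare* if none of its links, including its two folds, lies in a junction. The number $k_b$ of bare kinks does not depend on the resolution, and we define $D=J+k_b$.

Consider a hop from $i=(0,0)$ to $j=(1,0)$. Before it, the three other bonds at $j$ are links. Call the middle one the *base* $p$, and the other two $p\pm1$. The bonds $(0,\pm1)$–$(1,\pm1)$ are links both before and after the hop; call them $p\pm2$. The hop destroys one junction for each empty site $(2,\pm1)$ and creates one for each empty site $(-1,\pm1)$. Thus $m$ is the number of junctions destroyed or created.

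Call a destroyed junction *aligned* if it has a pivot at $j$, and a created one aligned if it has a pivot at $i$. In a *resolved hop*, these junctions are aligned and all others keep their resolutions. Such a hop replaces the three links at $j$ by three at $i$, and preserves each loop and its length. Both before and after it, $p$ is a fold and $p\pm1$ are not. The links $p\pm2$ switch between fold and non-fold, and no other link does. Since $p$ and $p\pm2$ are parallel, $k$ is conserved.

**Lemma 1.** *The adjacency matrix $A$ of the resolved hops obeys*

$$
A\le\frac4\pi N_h-\sigma k,\qquad \sigma=\frac3\pi-\frac1{\sqrt2}>0.2478 . \tag{4}
$$

*Proof.* Take one loop, with $\ell$ links and $k$ kinks. Consecutive folds at distance $g$ are separated by $g$ alternating turns. These sum to zero for even $g$, and to one quarter turn, left or right, for odd $g$. The total is a full turn, so $k\ge4$.

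Now shrink each distance $g$ to $\lfloor g/2\rfloor$. This puts the folds on a ring of $M=(\ell-k)/2$ positions. Mark a position if it receives an odd number of folds. The number of folds is even, since both $\ell$ and the number of changes of turning sense are even. So the marks are the antiparallel bonds of a ring of $M$ spins.

The base of a hop is at distance at least 2 from both neighboring folds, so it is alone at its position. On each side, the hop either splits a distance $g$ into $2$ and $g-2$, or does the reverse. It therefore toggles the marks at the two adjacent positions. This is the exchange of two antiparallel spins. Distinct hops thus give distinct moves of the XX ring.

If $M\le2$ there is no hop. Indeed, a hop would require all distances but two to equal 1. Since $k\ge4$, three successive links would be folds, and the loop would be a unit square, which cannot move.

The largest eigenvalue $\lambda_M$ of the XX adjacency matrix is $2$ for $M=3$, and at most $2/\sin(\pi/M)$ in general [8]. Put $\lambda_M=0$ for $M\le2$. Because $1/\sin x-1/x$ is increasing,

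$$
\lambda_M\le \frac{2M}\pi+\Big(2\sqrt2-\frac8\pi\Big)\le\frac\ell\pi-\sigma k .
$$

Assign to each loop the amplitude of its spin configuration in the normalized positive top eigenvector at that magnetization, or 1 if $M\le2$. This is invariant under rotation, reflection and spin reversal, so it is well defined. The product $\Phi$ over loops satisfies $A\Phi\le(\sum\lambda_M)\Phi$ pointwise. For any real vector $\Psi$, summing

$$
2\Psi_\alpha\Psi_{\alpha'}\le\Psi_\alpha^2\,\Phi_{\alpha'}/\Phi_\alpha+\Psi_{\alpha'}^2\,\Phi_\alpha/\Phi_{\alpha'}
$$

over resolved hops gives (4). ∎

As a check, an extra hole on a stripe adds four links and two kinks, hence one spin. Ignoring reconnections, its energy in the plain model is $-2t/\pi\approx-0.64t$. The value extrapolated in Ref. [4] is $-0.65(5)t$.

***Reconnections –*** The real dynamics can create a junction in one resolution and destroy it in the other. We must therefore know how $k$ changes when a junction is *flipped* between its resolutions.

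Number its links $1,\dots,4$ cyclically, with joins $(12)$ and $(34)$. Put $\varepsilon_b=1$ if link $b$ is a fold, and $\varepsilon_b=-1$ otherwise. A flip reverses every $\varepsilon_b$.

The *arm* of link $b$ runs outward to the first fold beyond it. An arm is a monotone staircase, so it cannot return to the junction and is unchanged by the flip. Put $x_b=1$ if its final fold is perpendicular to link $b$, and $x_b=0$ otherwise. Counting changes of orientation, the stretch from the end of arm 1 to the end of arm 2 contains

$$
1+\varepsilon_1x_1+\varepsilon_2x_2+2\theta_{12} \tag{5}
$$

kinks. Here $\theta_{12}=1$ if neither link is a fold and $x_1=x_2=1$, and $\theta_{12}=0$ otherwise. With primes denoting values after the flip,

$$
\Delta k=4-2q,\qquad q=2+\sum_b\varepsilon_bx_b+\theta_{12}+\theta_{34}-\theta'_{23}-\theta'_{41}. \tag{6}
$$

Let $P$ be the set of links with $\varepsilon_b=x_b=1$. Then $q\le2+|P|-\theta'_{23}-\theta'_{41}\le4$. Applying this to the reverse flip gives $0\le q\le4$.

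Each kink has two *ends*, and an end is specified by a fold and the side it faces. For a junction destroyed by a resolved hop, let link 1 be the base and link 2 be $p\pm1$. For a created junction, use the reverse hop. We say that the hop *uses* the following ends, when they are present:

- on each side of the base, the outward-facing end on $p\pm2$ if that link is a fold, and on $p$ otherwise;
- at each junction destroyed or created, the ends on link 3, and the end on link 4 that faces away from that plaquette.

The hop changes only folds parallel to $p$, and $p$ remains a fold. So the number $u$ of ends used is the same for a hop and its reverse.

At a destroyed junction, $\nu=x_1+1-x_2\le2$ is the number of ends on the base. Put $\rho=1+\varepsilon_3x_3+\varepsilon_4x_4+\theta_{34}$, so that $q\le\nu+\rho$. The number of used ends on links 3 and 4 is $\rho-U$, with $U\in\{0,1\}$ as follows.

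| $(\varepsilon_3,\varepsilon_4)$ | $\rho-U$ | $U$ |
|---|---|---|
| $(+,+)$ | $1+x_3+x_4$ | $0$ |
| $(+,-)$ | $1+x_3-x_4$ | $0$ |
| $(-,+)$ | $x_4$ | $1-x_3$ |
| $(-,-)$ | $0$ | $(1-x_3)(1-x_4)$ |

We need three more facts.

(i) *If $U=1$, then $q\le3$.* In this case $P\subset\{1,4\}$, and $\theta'_{41}=1$ when $|P|=2$.

(ii) *If the hop destroys two junctions, flipping both gives $\Delta k=8-2(\nu+\rho_++\rho_-)$.* The six outer arms are monotone, so they avoid both plaquettes. The base is again a fold after the double flip. On each side of it, the number of kinks changes from

$$
(1-x_2)+(1+\varepsilon_3x_3+\varepsilon_4x_4+2\theta_{34})
\quad\text{to}\quad
(1-\varepsilon_4x_4)+(1+x_2-\varepsilon_3x_3).
$$

The difference is $4-2(1-x_2+\rho)$, and the two values of $1-x_2$ sum to $\nu$.

(iii) For the junction containing $p+1$, put $Y=1$ if $p+2$ carries a used end, and $Y=0$ otherwise. Such an end is not counted in $\nu$. Let $v$ be the plaquette with corners $(0,1),(1,1),(0,2),(1,2)$, which the hop does not affect. *If $U=1$, then $v$ is a junction, and flipping it gives $Y=1$ while raising $k$ by at most 2.*

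To see this, note that links 2 and 3 are not folds, so both have their far pivot at $(1,1)$. Hence $p+2$ and $b=(1,1)$–$(1,2)$ are links of $v$. If they were joined there, $b$ would be a fold and $x_3=1$. So $v$ is a junction resolved the other way. Flipping it makes $p+2$ and $b$ adjacent folds, so $Y=1$.

Before this flip, $b$ lies inside a kink, between folds parallel to links 3 and 4. Afterwards, the stretch through $b$ has the folds $p$, $p+2$, $b$ and one parallel to $b$, hence one kink. The other stretch has at most three, by (5). Thus $\Delta k\le3$, and $\Delta k$ is even.

***Stability bounds –*** From now on $t_0=1$. Let $K$ be the matrix with entries $a_m$ on allowed hops. For either statistics and any normalized $\psi$,

$$
\langle\psi,\mathcal H\psi\rangle\ge-\langle|\psi|,K|\psi|\rangle+V'\langle J-4N_h\rangle .
$$

So it suffices to bound $\langle K\rangle$ for $\psi\ge0$.

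Fix $z\ge1$. Spread each configuration $\omega$ over its resolutions $r$ by setting

$$
\Psi(\omega,r)^2=\psi(\omega)^2\,\frac{z^{-k(\omega,r)/2}}{Z(\omega)},\qquad Z(\omega)=\sum_r z^{-k(\omega,r)/2}.
$$

The resolved versions of a hop $\omega\to\omega'$ are indexed by the resolutions of the junctions common to $\omega$ and $\omega'$. Each has the same weight $z^{-k/2}$ before and after. Let $Z_0$ be the sum of these weights, and let a bar denote the corresponding average.

Then $Z(\omega)=Z_0\overline F$, where $F=\sum z^{-\Delta k/2}$ is summed over all subsets of the destroyed junctions that may be flipped, including the empty subset. Likewise $Z(\omega')=Z_0\overline{F'}$, using the created junctions.

Let $S$ be a symmetric nonnegative matrix supported on resolved hops. Summing over the resolved versions of one hop gives

$$
\sum(1+S)\Psi\Psi'=\psi\psi'\,\frac{1+\overline S}{\sqrt{\overline F\;\overline{F'}}}.
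$$

Therefore $\langle\psi,K\psi\rangle\le\langle\Psi,(A+S)\Psi\rangle$, provided every hop satisfies

$$
a_m\sqrt{\overline F\;\overline{F'}}\le1+\overline S . \tag{7}
$$

In $\Psi$, kinks also control junctions. Fix all resolutions except at one junction. For at least one of its two resolutions, one of its links carries an end. If some $x_b=1$, make link $b$ a fold, and its outward side is an end. Otherwise make link 1 a fold, and its inward side is an end.

For $z\le1.152$, each resolution has conditional probability at least $1/(1+z^2)>0.4$. There are $2k$ ends, and each link lies in two plaquettes. Hence $\langle J\rangle\le10\langle k\rangle$, and

$$
\langle D\rangle\le11\langle k\rangle . \tag{8}
$$

*Case (A).* Take $z=1$ and $S=0$. Then $FF'=2^m$, so (7) holds. Equations (4) and (8) give (2).

*Case (B).* Here the energy of the kinks must pay for the excess amplitude. Take $z=1.152$ and $\beta=0.041$. Give a hop the *share* $s=\beta/3$ if it creates two junctions, and $s=\beta$ otherwise.

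We claim that, in any resolved configuration, the hops using a given end have total share at most $3\beta$. Choose coordinates so that its fold is $(0,0)$–$(0,1)$, with pivot $(0,0)$, and the end faces right. By the definition of use, such a hop is along one of five bonds:

| Bond | Role of the fold |
|---|---|
| $(0,-1)$–$(0,0)$ | base |
| $(-1,1)$–$(-1,0)$ | $p\pm2$ |
| $(-1,1)$–$(-2,1)$ | link 4 |
| $(-1,1)$–$(-1,2)$ | link 3 |
| $(1,1)$–$(1,2)$ | link 3 |

If $(0,2)$ is occupied, the last two bonds are blocked and the claim follows. Otherwise it suffices to show that the three bonds at $(-1,1)$ carry total share at most $\beta$. If that site is empty, at most one particle can enter it. If it is occupied, two of these hops are possible only when $(-2,0)$ and $(-2,2)$ are both empty. All four diagonal neighbors of the particle are then empty, so each hop has share $\beta/3$. This proves the claim.

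Let $S$ have entries $u\sqrt{ss'}$, where $s'$ is the share of the reverse hop. The claim and the inequality $2\sqrt{ss'}\,\Psi\Psi'\le s\Psi^2+s'\Psi'^2$ give $S\le6\beta k$. Since $\sigma-6\beta>0.0018$, Eqs. (4) and (8) give (2) once (7) is verified.

Condition (7) is trivial for $m=0$. For $m=3,4$ it follows from $FF'\le(1+z^2)^m<2.328^m$. For a hop that only destroys junctions, put $Q=\nu+\sum\rho$, and let $U$ and $Y$ now denote sums over those junctions. Then $u\ge Q-U+Y$. The flip in (iii) is injective, so $\overline Y\ge\overline U/z$. Thus

$$
\overline u\ge\overline Q-0.132\,\overline U . \tag{9}
$$

Up to reversal, three kinds of hop remain.

First, suppose one junction is destroyed and none created. Then $F=1+z^{q-2}$ and $S=\beta u$. For $q=0,\dots,4$,

$$
a_1^2F\le1,\quad1.066,\quad1.141,\quad1.228,\quad1.327 .
$$

Using $q\le Q$, $U\le Q$ and (i), we get $a_1^2F\le1+2\beta(Q-0.132U)$. Now (9) and $\sqrt y\le(1+y)/2$ give (7).

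Second, suppose one junction is destroyed and one created. Again $S=\beta u$. For $q=0,\dots,4$,

$$
a_2F\le0.90,\quad0.96,\quad1.03,\quad1.10,\quad1.19,
$$

so $a_2F\le1+2\beta(q-1)_+$, and likewise for $F'$. On a given side, the base cannot carry an end both before and after the hop, because $p\pm2$ switches. So the ends counted for the two junctions are distinct, and $u\ge(q-1)_++(q'-1)_+$. The arithmetic–geometric mean inequality gives (7).

Third, suppose two junctions are destroyed and none created. Then $S=\beta u/\sqrt3$, and (ii) gives

$$
F=1+z^{q_+-2}+z^{q_--2}+z^{Q-4}.
$$

Here $0\le Q\le8$ and $q_++q_-\le\min(Q+2,\,8-U)$. Bounding $z^{q-2}$ by its chord on $[0,4]$,

$$
F\le2.5071+0.1434\min(Q+2,\,8-U)+z^{Q-4}.
$$

For $U=0$ and $Q=0,\dots,8$, the right side is at most

$$
3.37,\ \ 3.60,\ \ 3.84,\ \ 4.10,\ \ 4.37,\ \ 4.67,\ \ 4.99,\ \ 5.19,\ \ 5.42 .
$$

Hence $F\le3.72+0.2134\,Q-0.03\,U$. This also holds for $U=1,2$: for $Q\le5$ the margin exceeds $0.06$, and for $Q\ge6$ each unit of $U$ lowers the bound by $0.1434$. Therefore

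$$
a_2\sqrt{\overline F}\le\frac{25}{98}\Big(\frac{\overline F}{2.3}+2.3\Big)\le1+\frac{\beta}{\sqrt3}\big(\overline Q-0.132\,\overline U\big),
$$

and (9) gives (7).

*Case (C).* Let $z\to\infty$, so that $\Psi$ is spread evenly over the resolutions minimizing $k$. The matrix $A$ then reproduces every $m=0$ hop with unit amplitude. It does the same for a hop that only creates junctions, provided its reverse has $Q=0$ in every common resolution. For such a hop each misalignment raises $k$, so the minimizers before and after correspond one to one. Call these hops and their reverses *good*, and all others *bad*.

A bad hop from $\omega$ that destroys no junction must, in some resolution, use an end or have $U\ge1$. The possible ends, over all resolutions of $\omega$, are of three kinds:

- ends of bare kinks, two per kink;
- ends on links of a junction, at most 16 per junction, allowing for both pivots and both sides;
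- ends on the first fold along a junction-free arm, at most four per junction.

Each can be used on only five bonds. By (iii), at most $4J$ bonds can have $U\ge1$. So there are at most $10k_b+104J$ bad hops of this kind. Also, at most $4J$ hops from $\omega$ destroy a junction.

Orient each bad hop so that it destroys a junction when leaving $\omega'$. Use $2\psi\psi'\le\psi^2/50+50\psi'^2$, or equal weights if both directions destroy a junction. With (4) this gives

$$
\langle K\rangle\le\frac4\pi\langle N_h\rangle-(\sigma-0.2)\langle k_b\rangle+202.08\,\langle J\rangle .
$$

For $V'\ge203$, Eq. (2) follows.

***Do stripes repel? –*** It remains to prove (3). The upper bound shows that stripes saturate (2). The lower bound shows that no phase of positive doping does.

*Upper bound.* Take the ground state $\varphi$ of an open XX chain of even length $\ell$, regarded as a path $h(x)$ with $h(0)=h(\ell)=0$. Its adjacency eigenvalue is

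$$
\lambda=1/\sin[\pi/(2\ell+2)]-1\ge2\ell/\pi-1 .
$$

Summing the occupied sine modes gives $|\langle d_y^\dagger d_{y'}\rangle|\le1/|y-y'|$ for the Jordan–Wigner fermions $d_y$. Their number $N_x$ on the first $x$ sites has mean $x/2$ and variance

$$
\sum_{y\le x<y'}|\langle d_y^\dagger d_{y'}\rangle|^2\le1+\ln\ell .
$$

The generating function of $N_x$ is a determinant, so $N_x$ is distributed as a sum of independent Bernoulli variables. Hence $\langle e^{\pm(N_x-x/2)}\rangle\le e\ell$. Since $h(x)=2N_x-x$, the probability that $\max|h|>w$ is $\kappa\le2e\ell^2e^{-w/2}$.

Project $\varphi$ onto $\max|h|\le w$ and normalize. By positivity and the eigenvalue equation, its hopping expectation is at least $\lambda(1-2\kappa)$. Choosing $\ell\approx e^{w/6}$ makes the loss per unit length at most $Ce^{-w/6}$.

Join copies of this state end to end, and stack the resulting stripes at spacing $d=2w+3$. They never form junctions, so their hops have $m=0$. These hops are vertical, so ordering the sites by columns removes all fermion signs.

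For small $\delta$, take the largest odd $d<1/(2\delta)$ and as many stripes as the doping requires. Emptying a boundary layer costs only $O(L)$. This gives the upper bound in (3). Larger $\delta$ is covered by increasing $C$.

*Lower bound.* We first treat one stripe below an arbitrary fixed obstacle.

**Lemma 2.** *Let a state of an open XX chain of $R$ spins have hopping expectation $(2/\pi-\eta)R$. Suppose its paths obey $g(x):=W(x)-h(x)\ge0$ for $1\le x\le R$, where $W$ is a fixed integer function and $h(0)=0$. Then $\eta\ge0$, and*

$$
\frac1R\sum_x\langle g(x)\rangle\ge c\ln\frac1{\eta+1/R}-C , \tag{10}
$$

*with universal constants.*

*Proof.* Let $G(y)=R^{-1}\sum_x\langle d^\dagger_{x+y}d_x\rangle$, omitting terms outside the chain. Its Fourier transform $n(p)$ lies in $[0,1]$. If $n_0$ is the indicator of $|p|<\pi/2$, then

$$
\eta=\int_{-\pi}^{\pi}2|\cos p|\,|n-n_0|\,\frac{dp}{2\pi}\ge0 .
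$$

Splitting the momenta at $|\cos p|=\sqrt{\eta/2}$ gives

$$
\Big|G(y)-\frac{\sin(\pi y/2)}{\pi y}\Big|\le\sqrt{2\eta}. \tag{11}
$$

Take four consecutive intervals $I_1,\dots,I_4$ of even length $\ell$, starting at $a$. Define

$$
\Gamma_a=\min_{I_3}g-\min_{I_1}g,\qquad
T_a=\frac1\ell\sum_{y\in I_2,\;y'\in I_4}\mathrm i^{\,y'-y-1}d^\dagger_{y'}d_y .
$$

The operator $T_a$ moves a fermion between two normalized orbitals, so $\|T_a\|\le1$. It lowers $h$ by 2 throughout $I_3$ and leaves $I_1$ unchanged. It therefore shifts $\Gamma_a$ by 2, and has no matrix elements within the subspace $\Gamma_a=0$. Consequently

$$
\langle|\Gamma_a|\rangle\ge\Pr(\Gamma_a\ne0)\ge|\langle T_a\rangle|^2/4 .
$$

There are $\ell^2/2$ pairs with $y'-y$ odd, and $y'-y<3\ell$. So (11) gives

$$
\frac1R\Big|\sum_a\langle T_a\rangle\Big|\ge\frac1{6\pi}-\ell\sqrt{2\eta}-\frac{4\ell}R ,
$$

where the last term accounts for intervals overhanging the chain. By Cauchy–Schwarz, $\sum_a\langle|\Gamma_a|\rangle\ge cR$ whenever $\ell\le10^{-3}(\eta+1/R)^{-1/2}$.

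We now use the recursion of Dekking and Host [9]. Let $B(\ell)$ be the sum of $\langle\min_Ig\rangle$ over all intervals $I$ of length $\ell$. From $g\ge0$ and $\min(X,X')=(X+X'-|X-X'|)/2$,

$$
0\le B(4\ell)\le B(\ell)-\tfrac12\sum_a\langle|\Gamma_a|\rangle .
$$

Summing over $\ell=2,8,32,\dots$, and using $B(1)\ge B(2)$, proves (10). ∎

Now fix $\epsilon>f(\delta)$. If $\epsilon\ge c\delta^2$, the desired bound $\epsilon\ge e^{-C/\delta}$ already holds, so assume otherwise. Take $R=\lceil\epsilon^{-1/2}\rceil$, and let $\psi$ be the modulus of a ground state. For large $L$, using (2),

$$
\langle K\rangle\ge4N_h/\pi-\epsilon L^2,\qquad\langle D\rangle\le10^4\epsilon L^2. \tag{12}
$$

A *horizontal segment* is a piece of a loop that passes through no junction and advances monotonically from a vertical link in a column $x\in R\mathbb Z$ to one in column $x+R$. We exclude pure staircases. Vertical segments are defined in the same way. Segments of the same type share only end links. Let $\mathcal M$ be $R$ times the expected number of segments.

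If a horizontal and a vertical segment share a link, their union contains folds of both orientations. It therefore contains a bare kink within $4R$ links. Counting links gives

$$
2\mathcal M\le4N_h+CR\langle D\rangle . \tag{13}
$$

Retain the $m=0$ hops whose base is an interior fold of a segment. The other hops are of three kinds.

- Hops with $m\ge1$ contribute at most $4R\langle J\rangle+CL^2/R$ to $\langle K\rangle$. This follows from $2\psi\psi'\le\psi^2/R+R\psi'^2$, with the junction in $\omega'$.
- Hops along the grid lines $x\in R\mathbb Z$ or $y\in R\mathbb Z$ contribute at most $CL^2/R$.
- Every other discarded hop has a junction or a bare kink within $2R$ links of its base. These contribute at most $CR\langle D\rangle$.

The total discarded is at most $C\sqrt\epsilon\,L^2$.

A retained hop changes only the interior of its own segment. For each segment, condition on its end links, on all links outside it, and on the class of configurations connected by its own hops. This defines a nonnegative state of an open XX chain. The segment's contribution to $\langle K\rangle$ is at most the XX expectation $(2/\pi-\eta)R$ in that state.

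Let $\bar\eta$ be the mean of $\eta$ over segments and conditionings, weighted by probability. Then $\langle K\rangle\le(2/\pi-\bar\eta)\mathcal M+C\sqrt\epsilon\,L^2$. With (12) and (13),

$$
\mathcal M\ge2N_h-C\sqrt\epsilon\,L^2\ge\delta L^2,\qquad\bar\eta\le C\sqrt\epsilon/\delta . \tag{14}
$$

For a horizontal segment, let $g(x)$ be the distance from its vertical link in column $x$ to the next vertical link above, or to the edge of the box enlarged by one site. A hop never carries one vertical link past another, so this obstacle is fixed by the conditioning. Omitting the first column of each segment, these gaps are disjoint. The same holds for vertical segments.

Lemma 2 and Jensen's inequality now give

$$
2(L+2)^2\ge\mathcal M\Big[c\ln\frac{\delta}{C\sqrt\epsilon}-C\Big].
$$

Since $\mathcal M\ge\delta L^2$, it follows that $\epsilon\ge e^{-C/\delta}$. This completes the proof of the theorem. ∎

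***Discussion –*** The estimates also describe the ground state. Take $\epsilon$ to be twice the upper bound in (3). By (14) and the overlap count leading to (13), all but an exponentially small fraction of the links lie on stripe segments of length of order $e^{1/(48\delta)}$. These segments have no kinks or contacts, and their mean hopping energy is exponentially close to that of a free stripe.

The collision energy per unit length of Ref. [4] is $\phi(d)=t_0\,d\,f(1/2d)$. By (3) it is positive at every spacing, and $-\ln(\phi/t_0)$ is of order $d$ for large $d$. An exponential law is familiar for Gaussian surfaces between walls [10]. The stretched exponential proposed for quantum strings [11] does not hold in the present model. The repulsion between two hard-core strings has recently been related to counting statistics in Ref. [12].

The conclusion is robust in the following sense. Suppose a number-conserving perturbation lies between $\pm\zeta t_0N_h$, with $\zeta$ small. A tie-line from half filling to a doping $\delta$ then requires $f(\delta)\le2\zeta\delta$, hence $\delta\le C/\ln(1/\zeta)$. So a weak perturbation of this kind cannot restore coexistence with the liquid near $n=1/4$.

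Our thresholds are sufficient conditions, and they are far from the values $\tilde t_c/t\approx0.02$ for bosons and $-0.007$ for fermions estimated in Ref. [4]. We have not proved long-range positional or orientational order of the array. Nor have we settled the fermion model at $\tilde t_c=V'=0$. Our first step discards the fermion signs, and the boson model is believed to phase-separate at that point, so a proof there would have to use those signs.
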